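\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\bg}{\mathbf g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{Tr}

\title{Edge statistics of deformed rectangular matrices\\ with arbitrary signal and noise level}
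\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest singular values of $Y_t=Y+\sqrt tX$, where $Y$ is an arbitrary deterministic $p\times n$ matrix, $t>0$ is arbitrary, and $X$ has independent centered entries of variance $n^{-1}$. We introduce two explicit parameters $\sigma$ and $\rho$, depending only on $Y$ and $t$. For noise with a finite fourth moment, we prove edge universality whenever $\sigma\to0$, and the Tracy--Widom law whenever $\rho\to0$. For $p\asymp n$ the condition $\sigma\to0$ is also necessary. No regularity of $Y$ and no third moment condition is assumed. If $\sigma^2\log n$ is bounded, the fourth moment can be replaced by the optimal tail condition $s^4\PP(|\sqrt nx_{ij}|>s)\to0$. For signals with a square root edge down to the scale $n^{-2/3}$, the exact threshold for the Tracy--Widom law is $nt^3\to\infty$. The proofs rest on a dimension-free local law at the edge.
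\end{abstract}

\section{Introduction}

Data in signal processing, wireless communications and statistics are often modelled as a deterministic signal observed through white noise,
\begin{equation}\label{model}
Y_t=Y+\sqrt tX .
\end{equation}
Here $Y$ is a deterministic $p\times n$ matrix, $X$ has independent centered entries of variance $n^{-1}$, and $t>0$ is the noise level. In interference-plus-noise models the rank of $Y$ is large. The limiting spectrum of $Y_tY_t^\top$ is then the rectangular free convolution described in \cite{DS,VLM}. To test for a further signal, one also needs the fluctuations of the largest eigenvalues.

For small $t$, Ding and Yang \cite[Theorems 2.11 and 2.13]{DY} proved local laws, rigidity, delocalization and edge universality. They assume that
\begin{itemize}
\item $p\asymp n$, and the spectrum of $YY^\top$ has a square root edge down to a scale $\eta_*\ge n^{-2/3}$;
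\item $n^{\epsilon}\eta_*\le t^2\le n^{-\epsilon}$;
\item the entries of $\sqrt nX$ have all moments bounded, and their third moment vanishes.
\end{itemize}
They left the removal of the third moment condition open. The limit was identified as the Tracy--Widom law in \cite{DYb}, following the work of Landon and Yau \cite{LaY} on Dyson Brownian motion.

For $t\asymp1$, the Tracy--Widom law was proved by Zhang and Pan \cite{ZP} for diagonal $Y$, and by Hu, Hu and Bai \cite{HHB} for general bounded $Y$ and a general population covariance. Both papers assume all moments, and that the subordination function at the edge stays a constant distance away from the spectrum of $YY^\top$. For Hermitian matrices with no regularity assumption on the deformation, Aggarwal and Huang \cite{AH} proved edge rigidity bounds in the Gaussian case. Cipolloni, Erd\H{o}s and Henheik \cite{CEH} proved local laws and eigenvector estimates when all moments are finite. These estimates lose a factor $n^\epsilon$. For centered matrices, the optimal tail condition for the Tracy--Widom law was found in \cite{LY,DY18}.

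In this paper we prove edge universality for \eqref{model} with none of the three assumptions above. The result is governed by two numbers. The first, $\sigma$, is the fluctuation scale of the largest singular value divided by the size of one noise entry. Universality holds when $\sigma\to0$, and for $p\asymp n$ it fails otherwise. The second, $\rho$, is small when many singular values of $Y$ take part in forming the edge. The Tracy--Widom law holds when $\rho\to0$. Both limits may be arbitrarily slow, so no estimate in the proof may lose a power of $n$, or even of $\log n$.

The proof has three steps. For Gaussian noise we follow the resolvent at a real spectral parameter along random characteristics. The use of characteristics is well established; see \cite{SW,AH,CEH}. Here it gives bounds with absolute constants. These bounds yield the edge loop equations, and a theorem of Bourgade and Huang \cite{BH} then identifies the limit. Finally, we compare general noise with Gaussian noise, using the interpolation of Knowles and Yin \cite{KY} and a resummation of third order terms in the spirit of \cite{KY,EKS}. The main new point is a single weighted $L^4$ norm of the resolvent that controls its own derivatives. Including it in the test function removes the need for a bootstrap or a union bound, and allows heavy tails.

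Section \ref{sec main} states the results, and Section \ref{sec det} collects deterministic facts about the edge. The three steps are carried out in Sections \ref{sec gauss}, \ref{sec tw} and \ref{sec gen}. Section \ref{sec sharp} proves sharpness.

\medskip
\noindent{\bf Convention.} All data may depend on $n$. We write $C,c$ for positive constants that may change from line to line, and $x\asymp y$ if $cx\le y\le Cx$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_r}$ are the operator, Frobenius and Schatten norms. For vectors, $\|\cdot\|_r$ is the $\ell^r$ norm and $\|\cdot\|=\|\cdot\|_2$. The notation $Z=O_\PP(h)$ means that $Z/h$ is tight.

\section{Main results}\label{sec main}

\subsection{The model and the spectral edge}

We measure everything in units of one noise entry. Put $A=\sqrt{n/t}\,Y$ and $\Xi=\sqrt nX$, and let $s_1\ge s_2\ge\cdots$ be the singular values of $A+\Xi$. The eigenvalues of $Y_tY_t^\top$ are $\lambda_k=ts_k^2/n$. After transposing $A+\Xi$ if needed, we assume $p\le n$.

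Let $\cI_1=\{1,\dots,p\}$ and $\cI_2=\{p+1,\dots,p+n\}$, and let $P_1,P_2$ be the corresponding coordinate projections. We index the entries $\xi_e$ of $\Xi$ by $e=(i,j)\in\cI_1\times\cI_2$. Set
\[
H_0=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix},\qquad W=\begin{pmatrix}0&\Xi\\ \Xi^\top&0\end{pmatrix},\qquad H=H_0+W,\qquad G(z)=(z-H)^{-1}.
\]

\begin{definition*}
\end{definition*}
\noindent For $a,b>0$ with $ab>\|A\|^2$, the matrix $D(a,b)=aP_1+bP_2-H_0$ is positive definite. Define
\begin{equation}\label{edge}
E_+=\min_{a,b}\ \tfrac12\big(a+b+\tr D(a,b)^{-1}\big).
\end{equation}
This is an instance of Lehner's formula \cite{Le}. The function being minimized is strictly convex and diverges at the boundary of its domain and at infinity, so the minimizer is unique. From now on $a,b,D$ denote the values at the minimizer, and
\begin{equation}\label{params}
R=D^{-1},\qquad \sigma=(\tr R^3)^{1/3},\qquad \rho=\|R\|/\sigma .
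\end{equation}
By Lemma \ref{lem basic} below, $\lambda_{+,t}=tE_+^2/n$ is the right edge of the rectangular free convolution, and
\[
\sigma^2/2\le\rho\le1 .
\]
For example, if $Y=0$ then $E_+=\sqrt p+\sqrt n$ and $\sigma^3=p^{-1/2}+n^{-1/2}$.

\subsection{Gaussian noise}

The first result holds in every dimension and has no hypothesis on $Y$ or $t$.

\begin{theorem}\label{thm local}
Let the $\xi_e$ be independent standard Gaussians. For every $q\ge1$ and compact $\cK\subset\C\setminus\R$ there is a constant $C$, depending only on $q$ and $\cK$, such that the following hold.
\begin{itemize}
\item[(1)] ({\bf Rigidity}) $\|s_1-E_+\|_{L^q}\le C\sigma$.
\item[(2)] ({\bf Anisotropic local law}) For $z\in E_++\sigma\cK$ and deterministic unit vectors $u,v\in\R^{p+n}$,
\begin{equation}\label{local}
\big\|u^\top D(G(z)-R)Dv\big\|_{L^q}+\big\|\,\|G(z)Du\|\,\big\|_{L^q}\le C/\sigma .
\end{equation}
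\end{itemize}
\end{theorem}

Let $\chi_1>\chi_2>\cdots$ be the Airy$_1$ point process, so that $\chi_1$ has the Tracy--Widom law $\mathrm{TW}_1$.

\begin{theorem}\label{thm tw}
Let the $\xi_e$ be independent standard Gaussians, and suppose that $\rho\to0$. Then for every fixed $k$,
\begin{equation}\label{tw}
\big(2(s_j-E_+)/\sigma\big)_{j\le k}\ \Longrightarrow\ (\chi_j)_{j\le k}.
\end{equation}
Equivalently, $(\lambda_j-\lambda_{+,t})/(\sigma\sqrt{t\lambda_{+,t}/n})$ converges to $\chi_j$, jointly for $j\le k$.
\end{theorem}

\subsection{General deformed rectangular matrices}

\begin{assumption}\label{assm}
The $\xi_e$ are independent and real, with mean $0$ and variance $1$. There is a bounded function $\omega$, independent of $n$, such that $\omega(s)\to0$ as $s\to\infty$ and $s^4\PP(|\xi_e|>s)\le\omega(s)$ for all $e$ and $s>0$.
\end{assumption}

Put $m_4=1+\max_e\E\,\xi_e^4\one(|\xi_e|\le\sqrt n)$. Under Assumption \ref{assm} we have $m_4=o(\log n)$. We write $\E^G,\PP^G$ for the model with Gaussian noise. The following is our main theorem.

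\begin{theorem}\label{thm main}
Suppose that Assumption \ref{assm} holds and that $m_4\sigma^2\to0$. Fix $k\ge1$.
\begin{itemize}
\item[(1)] ({\bf Edge universality}) We have $s_1-E_+=O_\PP(\sigma)$. For every bounded continuous function $\varphi$ on $[-\infty,\infty)^k$,
\begin{equation}\label{univ}
(\E-\E^G)\,\varphi\Big(\frac{s_1-E_+}{\sigma},\dots,\frac{s_k-E_+}{\sigma}\Big)\to0 .
\end{equation}
\item[(2)] ({\bf Tracy--Widom law}) If moreover $\rho\to0$, then \eqref{tw} holds.
\item[(3)] ({\bf Local law and delocalization}) Let $u,v\in\R^{p+n}$ be deterministic and nonzero, let $w\in\C\setminus\R$ be fixed, and let $\mathbf x_k$ be a unit eigenvector of $H$ for $s_k$. Then
\[
u^\top\big(G(E_++\sigma w)-R\big)v=O_\PP\big(\|Ru\|\|Rv\|/\sigma\big),\qquad \mathbf x_1^\top u=O_\PP(\|Ru\|).
\]
If $\rho\to0$, the second bound also holds for $\mathbf x_k$.
\end{itemize}
\end{theorem}

\begin{remark}
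For i.i.d.\ entries with a fixed law and a finite fourth moment, the only hypothesis is $\sigma\to0$. If $\sigma^2\log n$ is bounded, Assumption \ref{assm} alone suffices. This tail condition cannot be weakened, since it is already necessary for $Y=0$ and $p\asymp n$ \cite{DY18}.
\end{remark}

\begin{remark}\label{rem mult}
If the largest singular value of $Y$ has multiplicity $r$, then so does the largest eigenvalue of $R$, and hence $\rho\le r^{-1/3}$. For noise as in the previous remark, $r\to\infty$ therefore gives the Tracy--Widom law for every $t>0$ and every aspect ratio, whatever the rest of $Y$ is.
\end{remark}

The condition $\sigma\to0$ is sharp.

\begin{theorem}\label{thm sharp}
Suppose that $p\asymp n\to\infty$ and $\liminf\sigma>0$.
\begin{itemize}
\item[(1)] For Gaussian noise, no centering and scaling of $s_1$ converges to $\mathrm{TW}_1$.
\item[(2)] If $Y$ is rectangular diagonal, then \eqref{univ} fails with $k=1$ for some noise whose entries are independent, symmetric, uniformly sub-Gaussian and of variance $1$.
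\end{itemize}
\end{theorem}

We now specialize to signals with a power law edge. Let $d_1\ge\dots\ge d_p$ be the eigenvalues of $YY^\top$. Suppose that $p\asymp n$, $d_1\asymp1$, $t\le1$, and that for some fixed $\gamma\in(0,2)$,
\begin{equation}\label{reg}
f(x):=\frac1n\sum_{k=1}^p\frac1{(x+d_1-d_k)^2}\asymp x^{\gamma-2}\qquad\text{for }\eta_*\le x\le1 .
\end{equation}
The $\eta_*$-regular matrices of \cite{DY} satisfy \eqref{reg} with $\gamma=3/2$ and $2\eta_*$ in place of $\eta_*$; see \cite[Lemma 3.6]{DY}.

\begin{corollary}\label{cor}
In this setting put $N=nt^{\gamma/(2-\gamma)}$. There is a constant $C_*$ such that \eqref{tw} holds under Assumption \ref{assm} whenever $t\ge C_*\eta_*^{2-\gamma}$ and $N/m_4^3\to\infty$. If $\eta_*\asymp n^{-1/\gamma}$ and the noise is Gaussian, then $s_1$ has a Tracy--Widom limit if and only if $N\to\infty$.
\end{corollary}

For $\gamma=3/2$ we have $N=nt^3$. Thus the range $n^\epsilon\eta_*\le t^2\le n^{-\epsilon}$ of \cite{DY} becomes $C\eta_*\le t^2\le1$, with $nt^3\to\infty$.

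\begin{remark}[What is not proved]
When $\sigma\to0$ but $\rho\not\to0$, as for a spike in the critical window of the BBP transition \cite{BBP}, Theorem \ref{thm main} gives universality. We do not identify the limit in this regime, and we do not prove that it always differs from the Tracy--Widom law. Also, our results concern a fixed number of singular values and give no rate of convergence. They do not contain the high probability estimates of \cite{DY} on a window of order one.
\end{remark}

\subsection{Statistical applications}

To test whether a low-rank signal has been added to $Y_t$, it is proposed in \cite{DY} to use Onatski's ratio $(\lambda_1-\lambda_2)/(\lambda_2-\lambda_3)$ \cite{On}. By Theorem \ref{thm main}(2), its null limit is $(\chi_1-\chi_2)/(\chi_2-\chi_3)$ whenever $\rho\to0$ and $m_4\sigma^2\to0$. The same critical values are therefore valid for skewed noise, for heavy-tailed noise satisfying Assumption \ref{assm}, and for interference without a square root edge.

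\section{Analysis of the spectral edge}\label{sec det}

Let $\Sigma=P_1-P_2$. For a $(p+n)\times(p+n)$ matrix $B$, define
\[
\cS[B]=(\tr P_2B)P_1+(\tr P_1B)P_2=\tfrac12(\tr B)-\tfrac12(\tr\Sigma B)\Sigma,
\]
\[
B^o=P_1BP_2+P_2BP_1=\tfrac12(B-\Sigma B\Sigma).
\]
Note that $\|B^o\|_{S_r}\le\|B\|_{S_r}$. For $e=(i,j)$ put $\Delta_e=\mathbf e_i\mathbf e_j^\top+\mathbf e_j\mathbf e_i^\top$, so that $W=\sum_e\xi_e\Delta_e$. If $B=B^\top$, then $\sum_e\Delta_eB\Delta_e=\cS[B]+B^o$.

\begin{lemma}\label{lem basic}
We have
\begin{equation}\label{crit}
\tr P_1R^2=\tr P_2R^2=1,\qquad D+\cS[R]=E_+-H_0,\qquad \tr\Sigma R=a-b=\frac{p-n}{E_+},
\end{equation}
and
\begin{equation}\label{sizes}
\|R\|\le\sigma\le\sqrt2,\quad \sigma^2\le2\rho,\quad \sqrt p\le a\le E_+,\quad \sqrt n\le b\le E_+,\quad \|R\|^{-1}\le\min\{E_+,\sqrt p\}.
\end{equation}
Moreover, $tE_+^2/n$ is the right edge of the rectangular free convolution.
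\end{lemma}

\begin{proof}
The first identities in \eqref{crit} are the first order conditions in \eqref{edge}. For $\zeta=ab$ put $S=\tr(\zeta-AA^\top)^{-1}$ and $\widetilde S=S+(n-p)/\zeta$. Then $\tr P_1D(a,b)^{-1}=bS$ and $\tr P_2D(a,b)^{-1}=a\widetilde S$. So the function in \eqref{edge} equals $\frac12(a(1+\widetilde S)+b(1+S))$.

At fixed $\zeta$ this is minimal when the two summands agree. Hence $a(1+\widetilde S)=b(1+S)=E_+$, which is the second identity. It implies $\tr\Sigma R=a-b$ and $(a-b)E_+=\zeta(S-\widetilde S)=p-n$. It also shows that
\[
E_+^2=\min_{\zeta>\|A\|^2}\zeta(1+S)(1+\widetilde S).
\]
After rescaling, this is the formula for the right edge in \cite{VLM} and \cite[Lemma 3.3]{DY}.

The first two bounds in \eqref{sizes} follow from $\tr R^2=2$. Since $P_1RP_1\ge a^{-1}P_1$, we have $1\ge\tr(P_1RP_1)^2\ge p/a^2$, and likewise $1\ge n/b^2$. Finally, $1\le\|R\|\tr P_2R\le\|R\|E_+$ and $1\le p\|R\|^2$.
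\end{proof}

If $p\asymp n$, then $0\le b-a\le\sqrt n$ and $a\ge\sqrt p$, so $a\asymp b$.

\begin{lemma}\label{lem reg}
In the setting of Corollary \ref{cor}, there is $C_*$ such that $\rho\asymp\sigma^2\asymp N^{-1/3}$ for $t\ge C_*\eta_*^{2-\gamma}$. If $t=O(\eta_*^{2-\gamma})$, then $\|R\|^{-2}=O(n\eta_*^\gamma)$.
\end{lemma}

\begin{proof}
Since $a\asymp b$, the eigenvalues of $R$ are comparable to those of $(\sqrt{ab}-H_0)^{-1}$. The largest $p$ of the latter are $(\sqrt{ab}-\sqrt{nd_k/t})^{-1}$, and they dominate the other $n$. Put $x=tab/n-d_1>0$. For $m=2,3$ we get
\[
\tr R^m\asymp\Big(\frac{t(x+d_1)}n\Big)^{m/2}\sum_k(x+d_1-d_k)^{-m}.
\]
As $\tr R^2=2$ and $f(x)\le x^{-2}$, this gives $x\le C$. Hence $tf(x)\asymp1$ and $\|R\|^{-2}\asymp nx^2/t\asymp nx^2f(x)$.

Note that $f(y)\le Cy^{\gamma-2}$ for all $y\ge\eta_*$. If $t=O(\eta_*^{2-\gamma})$, it follows that $x\le C\eta_*$. The last claim follows because $y^2f(y)$ is increasing.

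If $t\ge C_*\eta_*^{2-\gamma}$ with $C_*$ large, then $x\ge\eta_*$. So $x\asymp t^{1/(2-\gamma)}$ and $\|R\|^{-2}\asymp N$. For a large constant $C'$ we have $f(C'x)\le f(x)/2$, and convexity gives $|f'(x)|\asymp f(x)/x$. Therefore $\sigma^3\asymp\sqrt{t/n}/x\asymp\|R\|$.
\end{proof}

\section{Proof of Theorem \ref{thm local}}\label{sec gauss}

In this section the noise is Gaussian. We realize $W$ as the value at time $1$ of a process $W_\tau$ whose entries are independent standard Brownian motions. We call a linear combination of $P_1$ and $P_2$ \emph{block scalar}.

\subsection{The characteristic flow}

\begin{lemma}\label{lem flow}
Let $M$ be positive definite with $\tr P_1M^2=\tr P_2M^2=1-\beta$, where $0<\beta<1$. Put $\varsigma=(\tr M^3)^{1/3}$ and $\epsilon=\varsigma/\sqrt\beta$, and suppose that $\epsilon$ is smaller than a suitable absolute constant. Then there are an event $\Omega$, with $\PP(\Omega^c)\le C_q\epsilon^q$ for all $q\ge1$, and a random block scalar $\cE$, such that on $\Omega$ the matrix
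\[
G^*=(M^{-1}+\cS[M]+\cE-W)^{-1}
\]
is positive definite and satisfies $\|G^*\|\ge c\varsigma^3\beta^{-2}$. Moreover $\|\one_\Omega\|\cE\|\|_{L^q}\le C_q\varsigma$, and for unit vectors $u,v$,
\[
\big\|\one_\Omega\,u^\top M^{-1}(G^*-M)M^{-1}v\big\|_{L^q}+\big\|\one_\Omega\|G^*M^{-1}u\|\big\|_{L^q}\le C_q\beta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $G_\tau=(M^{-1}+\int_0^\tau\cS[G_r]\,\dd r-W_\tau)^{-1}$, so that $G_0=M$. In It\^o's formula the terms with $\cS[G]$ cancel, and
\begin{equation}\label{sde}
\dd G=G\,\dd W\,G+GG^oG\,\dd\tau .
\end{equation}
We will use that $\tr(B\,\dd W)$ has quadratic variation at most $2\|B\|_F^2\,\dd\tau$.

Put $\lambda=1-\beta$ and $\beta_\tau=1-\lambda\tau$. For $m>1$ we have $\int_0^\tau\beta_r^{-m}\dd r\le C_m\beta_\tau^{1-m}$, uniformly in $\lambda$. For $k=1,2$ define $Q_k$, $y_k$ and $\ell$ by
\[
Q_k=\tr P_kG_\tau^2=\frac\lambda{\beta_\tau}+\frac{y_k}{\beta_\tau^2},\qquad \ell=\log\frac{\beta_\tau^3\tr G_\tau^3}{\varsigma^3}.
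\]
Then $y_k(0)=\ell(0)=0$. Fix a small absolute constant $c_0$. We stop all processes at the first time $\tau_*$ at which $\max_k|y_k|=c_0\beta$ or $|\ell|=1$. Until then $G$ is bounded, hence stays positive definite, and
\begin{equation}\label{apriori}
\|G\|\le\|G\|_{S_m}\le\frac{C\varsigma}{\beta_\tau}\quad(m\ge3),\qquad \int\|G\|^2\dd\tau\le C\epsilon^2,\qquad \int\max_k\Big|Q_k-\frac\lambda{\beta_\tau}\Big|\dd\tau\le Cc_0 .
\end{equation}

\emph{Step 1: the stopping time.} By \eqref{sde}, $Q_k$ has drift $\tr(P_kG\cS[G^2]G)+O(\tr G^4)$, and its quadratic variation has rate $O(\tr G^6)$. The main term of the drift equals $Q_k((1-c_k)Q_k+c_kQ_{k'})$, where $k'=3-k$ and $c_k=c_k(\tau)\in[0,1]$. Substituting the definition of $y_k$ gives
\[
y_k(\tau)=\int_0^\tau\frac{\lambda c_k}{\beta_r}(y_{k'}-y_k)\,\dd r+f_k(\tau)+N_k(\tau).
\]
Here $|f_k(\tau)|\le C(c_0^2\beta^2+\varsigma^4)/\beta_\tau$, and $N_k$ is a martingale with $\langle N_k\rangle_\tau\le C\varsigma^6/\beta_\tau$.

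Let $h=\max_k|f_k+N_k|$ and $\eta_k=y_k-f_k-N_k$. Then $\dot\eta_k$ differs from $\lambda c_k(\eta_{k'}-\eta_k)/\beta_\tau$ by at most $2h/\beta_\tau$. By the maximum principle, $\max_k|\eta_k|\le2\int h/\beta_r\,\dd r$. The Burkholder--Davis--Gundy (BDG) and Minkowski inequalities now give
\[
\sup_\tau\max_k|y_k|\le C(c_0^2+\epsilon^4)\beta+\mathcal N,\qquad \|\mathcal N\|_{L^q}\le C_q\varsigma^3\beta^{-1/2}=C_q\epsilon^3\beta .
\]

Next, $\log\tr G^3$ has drift $3\tr(G^3\cS[G^2])/\tr G^3+O(\|G\|^2)$, and its quadratic variation has rate $O(\|G\|^2)$. The ratio of traces lies between $Q_1$ and $Q_2$. By \eqref{apriori}, $|\ell|\le Cc_0+C\epsilon^2+|N|$ for a martingale $N$ with $\langle N\rangle\le C\epsilon^2$.

Choose $c_0$ small and then $\epsilon$ small. The last two estimates show that $\Omega=\{\tau_*>1\}$ satisfies $\PP(\Omega^c)\le C_q\epsilon^q$. On $\Omega$ put $G^*=G_1$ and $\cE=\int_0^1\cS[G_\tau-M]\,\dd\tau$. Then $\|G^*\|\ge\tr G_1^3/\tr G_1^2\ge c\varsigma^3\beta^{-2}$.

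\emph{Step 2: the moment bounds.} The process $\tr P_k(G_\tau-M)$ has drift $O(\tr G^3)$ and quadratic variation rate $O(\tr G^4)$. Its $L^q$ norm is thus at most $C_q(\varsigma^3\beta_\tau^{-2}+\varsigma^2\beta_\tau^{-3/2})\le C_q\varsigma^2\beta_\tau^{-3/2}$. Integrating in $\tau$ bounds $\cE$ by $C_q\varsigma^2\beta^{-1/2}\le C_q\varsigma$.

Let $\bg=G_\tau M^{-1}u$, so that $\dd\bg=G\,\dd W\bg+GG^o\bg\,\dd\tau$. The drift of $\log\|\bg\|^2$ is at most $\max_kQ_k+C\|G\|^2$, and its quadratic variation has rate $O(\|G\|^2)$. By \eqref{apriori}, $\|\bg\|^2\le C\beta_\tau^{-1}e^{N}$ for a martingale $N$ with $\langle N\rangle\le C$. Hence $\|\,\|\bg\|\,\|_{L^q}\le C_q\beta_\tau^{-1/2}$.

Finally, with $\bg'=G_\tau M^{-1}v$, the differential of $u^\top M^{-1}(G_\tau-M)M^{-1}v$ is $\bg^\top\dd W\bg'+\bg^\top G^o\bg'\,\dd\tau$. By BDG, its $L^q$ norm is at most $C_q(\beta^{-1/2}+\varsigma\beta^{-1})\le C_q\beta^{-1/2}$.
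\end{proof}

\subsection{The anisotropic local law}

\begin{proposition}\label{prop}
There are absolute constants $L_0,C_0,C_1$ with the following property. For every $L\ge L_0$ there is an event $\Omega_L$, with $\PP(\Omega_L^c)\le C_qL^{-q}$ for all $q$, on which $|s_1-E_+|\le L^{C_0}\sigma$. If $z=z_L:=E_++2L^{C_0}\sigma$ or $z\in E_++\sigma\cK$, then for unit vectors $u,v$,
\[
\big\|\one_{\Omega_L}u^\top D(G(z)-R)Dv\big\|_{L^q}+\big\|\one_{\Omega_L}\|G(z)Du\|\big\|_{L^q}\le C_{q,\cK}L^{C_1}/\sigma .
\]
\end{proposition}

\begin{proof}
Put $\delta=L/\sigma$, $R_\delta=(D+\delta)^{-1}$ and $\sigma_\delta=(\tr R_\delta^3)^{1/3}$. Then $R/(1+L)\le R_\delta\le R$. Let $\Gamma_{kl}=\tr P_kR_\delta P_lR_\delta$, and define
\[
J=c_*P_1+c_*^{-1}P_2,\qquad c_*^8=\Gamma_{22}/\Gamma_{11},\qquad M=JR_\delta J .
\]
Then $\tr P_1M^2=\tr P_2M^2=\lambda$, where $\lambda=\Gamma_{12}+\sqrt{\Gamma_{11}\Gamma_{22}}$. We first check that Lemma \ref{lem flow} applies with $\beta=1-\lambda$.

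Let $r_k\le\sigma$ be the eigenvalues of $R$. Since $\lambda\le\frac12\tr R_\delta^2$,
\[
\beta\ge\frac12\sum_k\frac{\delta r_k^3}{1+\delta r_k}\ge\max\Big\{\frac{\delta\sigma_\delta^3}2,\frac{\sigma^2}4\Big\},\qquad\text{and hence}\qquad \beta\ge\tfrac14L^{2/3}\sigma_\delta^2 .
\]
In the other direction, $\lambda\ge\min_k\tr P_kR_\delta^2\ge1-2\delta\sigma^3$, so $\beta\le2L\sigma^2$.

By \eqref{crit}, $\tr(JRJ)^2\ge2$, and so $\lambda\ge(1+L)^{-2}$. Positivity of $R_\delta$ gives $\Gamma_{12}^2\le\Gamma_{11}\Gamma_{22}$. As $\Gamma_{kk}\le1$, we get $\Gamma_{kk}\ge\lambda^2/4$ and $\|J^{\pm1}\|^4\le2/\lambda$. Therefore $\varsigma^2\le2\sigma_\delta^2/\lambda$. Also $\varsigma^2\le\tr M^2=2\lambda$, and the two bounds together give $\varsigma^2\le2\sigma_\delta$.

If $\lambda\ge1/2$, then $\epsilon^2\le4\sigma_\delta^2/\beta\le16L^{-2/3}$. If $\lambda<1/2$, then $\epsilon^2\le4\sigma_\delta\le8L^{-1/3}$. So Lemma \ref{lem flow} applies for $L\ge L_0$, with $\epsilon\le CL^{-1/6}$. We have also shown that $\|J^{\pm1}\|$, $\varsigma/\sigma$ and $\beta/\sigma^2$ all lie in $[L^{-C},L^C]$.

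Let $\Omega_L=\Omega\cap\{\|\cE\|\le L\varsigma\}$ and $\widehat G=J^{-1}G^*J^{-1}$. We have $JWJ=W$, $J\cS[M]J=\cS[R_\delta]$ and $R-R_\delta=\delta R^2-\delta^2R^2R_\delta$. Together with \eqref{crit}, these give
\[
\widehat G=(Z-H)^{-1},\qquad Z=E_++\delta^2\cS[R^2R_\delta]+J\cE J .
\]
On $\Omega_L$ we have $\|Z-E_+\|\le L^C\sigma$, and the smallest eigenvalue of $Z-H$ lies in $(0,L^C\sigma]$. This proves the bound on $s_1$.

With $V=DR_\delta=1-\delta R_\delta$, which has norm at most $1$, we have
\[
\widehat GD=J^{-1}G^*M^{-1}JV,\qquad D(\widehat G-R)D=VJM^{-1}(G^*-M)M^{-1}JV-\delta V .
\]
So the two moment bounds hold with $\widehat G$ in place of $G(z)$. They transfer to $G(z)$, at the cost of a factor $C_\cK L^C$, because $\|G(z)\|\le C_\cK/\sigma$ on $\Omega_L$ and
\begin{equation}\label{transfer}
G(z)=\widehat G+G(z)(Z-z)\widehat G=\widehat G+\widehat G(Z-z)\widehat G+\widehat G(Z-z)G(z)(Z-z)\widehat G .\qedhere
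\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
Let $U$ be any of the three random variables to be bounded, and put $L_j=2^jL_0$. Almost surely some $\Omega_{L_j}$ occurs. Hence
\[
\|U\|_{L^q}\le\|U\one_{\Omega_{L_0}}\|_{L^q}+\sum_{j\ge0}\|U\one_{\Omega_{L_{j+1}}}\|_{L^{2q}}\,\PP(\Omega_{L_j}^c)^{1/(2q)} .
\]
The probabilities decay faster than any power of $L_j$, so Proposition \ref{prop} gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm tw}}\label{sec tw}

We use the following special case of a theorem in the preprint \cite{BH}. It is needed only to identify the limit.

\begin{theorem}[{\cite[Theorem 1.12]{BH}, with $\beta=1$}]\label{thm BH}
Let $\fm_n(w)=b_n+\sum_{x\in\mathcal P_n}(x-w)^{-1}$, where $b_n\in\R$ and $\mathcal P_n$ is a random finite multiset of reals. Suppose that for every $k\ge1$, uniformly for $w_1,\dots,w_k$ in compact subsets of $\C\setminus\R$,
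\begin{equation}\label{loop}
\E\Big[\big(\fm_n'(w_1)+\fm_n(w_1)^2-w_1\big)\prod_{j=2}^k\fm_n(w_j)+2\sum_{j=2}^k\partial_{w_j}\frac{\fm_n(w_1)-\fm_n(w_j)}{w_1-w_j}\prod_{l\ne1,j}\fm_n(w_l)\Big]\to0 ,
\end{equation}
and that each $\fm_n(w)$ has finite moments of all orders. Then $\mathcal P_n$ converges in law, in the vague topology, to the Airy$_1$ point process.
\end{theorem}

For $z=E_++\sigma w/2$ put
\[
m(z)=\tr(G(z)-R),\qquad \fm(w)=-\tfrac\sigma2m(z).
\]
Then $\fm$ has the required form, with $\mathcal P_n$ the spectrum of $2(H-E_+)/\sigma$. We verify \eqref{loop} with error $O(\rho)$. All spectral parameters $w$ below lie in a fixed compact subset of $\C\setminus\R$.

We write $U=O_*(h)$ if $\|U\|_{L^q}\le C_qh$ for all $q$. Let $B$ be a deterministic real matrix. Applying \eqref{local} to the singular vectors of $RBR$ and of $RB$ gives
\begin{equation}\label{traces}
\tr B(G-R)=O_*(\|RBR\|_{S_1}/\sigma),\qquad \|GB\|_F=O_*(\|RB\|_F/\sigma).
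\end{equation}
In particular $\fm=O_*(1)$. We will also use $\tr R^4\le\rho\sigma^4$, $\sigma^2\le2\rho$ and $E_+^{-1}\le\rho\sigma$.

Let $\phi$ be a product of factors $\fm(w_j)$, and write $G_j=G(z_j)$. Then $\partial\phi/\partial\xi_e=\tr(\Delta_e\nabla\phi)$, where $\nabla\phi=-\frac\sigma2\sum_j\phi_jG_j^2$ and $\phi_j$ is the product with the $j$-th factor omitted. By \eqref{crit},
\[
G-R=R\big(E_+-z-\cS[R]+W\big)G .
\]
Since $\tr\Sigma G=(p-n)/z$, we have $\cS[G-R]=\frac12m+\epsilon_z\Sigma$ with $\epsilon_z=\frac12(n-p)(z^{-1}-E_+^{-1})$. By \eqref{sizes}, $\epsilon_z=O(\sigma)$. Gaussian integration by parts now gives
\begin{equation}\label{ibp}
\E[\phi(G-R)]=R\,\E\Big[\phi\big(E_+-z+\tfrac12m+\epsilon_z\Sigma+G^o\big)G+2(\nabla\phi)^oG\Big].
\end{equation}

\emph{Step 1: the trace against $R$.} Multiply \eqref{ibp} by $R$ and take the trace. By \eqref{traces},
\[
\tr R^2G=\sigma^3+O_*(\rho\sigma^3),\qquad \tr R^2\Sigma G=O_*(\sigma^3),\qquad \|GP_kR\|_F=O_*(\rho^{1/2}\sigma).
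\]
The last bound, Cauchy--Schwarz and $\|\sigma G_j\|\le C$ show that $\tr R^2G^oG$ and $\tr R^2(\nabla\phi)^oG$ are $O_*(\rho\sigma^2)$. Hence
\begin{equation}\label{one}
\E[\phi\tr RG]=\E\big[\phi\,(2+\tfrac12\sigma^3m)\big]+O(\rho\sigma^2).
\end{equation}
For fixed $\phi$ the error is holomorphic in $z$. A product of $l$ resolvents is, up to sign, a divided difference of $G(z)$. So Cauchy's formula, on contours at distance of order $\sigma$, gives for $l=2,3$
\begin{equation}\label{many}
\E\big[\phi\tr RG(z^{(1)})\cdots G(z^{(l)})\big]=\tfrac12\sigma^3\,\E\big[\phi\tr G(z^{(1)})\cdots G(z^{(l)})\big]+O(\rho\sigma^{3-l}).
\end{equation}

\emph{Step 2: the plain trace.} Take the trace of \eqref{ibp} with $z=z_1$ and $\phi=\prod_{j\ge2}\fm(w_j)$. Since $\tr\Sigma R^2=0$, we have $\tr R\Sigma G=O_*(\sigma^2)$. Next, $\Sigma H\Sigma=-H$ implies
\[
\Sigma G(z')\Sigma\,G(z)=\frac{\Sigma G(z')\Sigma+G(z)}{z+z'} .
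\]
By \eqref{traces}, the trace of this matrix against $R$ is $O_*(E_+^{-1})=O_*(\rho\sigma)$. By Cauchy's formula its $z'$-derivative is $O_*(\rho)$. We may therefore replace $G^o$ by $G/2$ and $(\nabla\phi)^o$ by $\nabla\phi/2$, with error $O(\rho\sigma)$.

Now apply \eqref{one} to $\phi$ and to $\phi\,\fm(w_1)$, and apply \eqref{many}. The term $\E[\phi m]$ appears on both sides and cancels. What remains is
\[
\E\Big[\phi\Big(2(E_+-z)+\frac{\sigma^3}4m^2+\frac{\sigma^3}4\tr G^2\Big)-\frac{\sigma^4}4\sum_{j\ge2}\phi_j\tr G_j^2G\Big]=O(\rho\sigma).
\]
Divide by $\sigma$, and note that
\[
\frac{\sigma^2}4\tr G^2=\fm'(w_1),\qquad -\frac{\sigma^3}8\tr G_j^2G=\partial_{w_j}\frac{\fm(w_1)-\fm(w_j)}{w_1-w_j}.
\]
This proves \eqref{loop}. By Theorem \ref{thm local}(1) the largest point of $\mathcal P_n$ is tight, so vague convergence implies \eqref{tw}. The statement for $\lambda_j$ follows because $\sigma/E_+\to0$. \qed

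\section{Proof of Theorem \ref{thm main}}\label{sec gen}

\subsection{The test function}

Fix $L\ge L_0$ and put $z=z_L$. On the set $\{s_1<z\}$ the matrix $G=G(z)$ is positive definite. There we define
\[
T=D(G-R)D,\qquad T_{uv}=u^\top Tv,\qquad \bg(u)=GDu=u+RTu .
\]
Let $\mu_i=\|R\mathbf e_i\|$ and $v_i=R\mathbf e_i/\mu_i$. Then $R_{ii}\le\mu_i$ and $\sum_i\mu_i^2=2$, and $\sum_i\mu_i^3\le\sigma^3$ by Jensen's inequality. Also
\begin{equation}\label{ids}
g_i(u)=u_i+\mu_iT_{v_iu},\qquad G_{ij}-R_{ij}=\mu_i\mu_jT_{v_iv_j},\qquad G\mathbf e_i=\mu_i\bg(v_i).
\end{equation}

The third moments $\kappa_e=\E\xi_e^3$ are bounded by Assumption \ref{assm}. Put $B=\sum_e\kappa_eR_{ii}R_{jj}\Delta_e$, so that $\|B\|_F\le C$. Let $R|B|R=\sum_kb_kw_kw_k^\top$ be a spectral decomposition, where $|B|=(B^2)^{1/2}$. Then $\sum_kb_k\le\|R^2\|_F\|B\|_F\le C\sigma^2$. Given deterministic unit vectors $u_0,v_0$, the measure
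\[
\pi=\sum_i(\mu_i^2+\sigma^{-3}\mu_i^3)\,\delta_{v_i}+\sigma^{-2}\sum_kb_k\,\delta_{w_k}+\delta_{u_0}+\delta_{v_0}
\]
on the unit sphere has bounded total mass. Our control functional is
\[
\cB=\iint(\sigma T_{uv})^4\,\pi(\dd u)\pi(\dd v)+\int(\sigma T_{uu})^2\,\pi(\dd u).
\]
Let $\cG_K=\{s_1<z,\ \cB\le K\}$, regarded as a set of matrices $\Xi$. Proposition \ref{prop} and Markov's inequality give
\begin{equation}\label{good}
\PP^G(\cG_K^c)\le C/L+C_L/K .
\end{equation}
By \eqref{ids}, $\|\sigma G\|_F\le C_K$ on $\cG_K$.

Fix $K_0\ge1$ and a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Fix also $m\ge3$ and a smooth function $\phi$ with values in $[0,1]$. Our test function is
\begin{equation}\label{F}
F(\Xi)=\one(s_1<z)\,\chi(\cB/K_0)\,\phi\big(\tr(\sigma G)^3,\dots,\tr(\sigma G)^m\big).
\end{equation}
It is smooth, since it vanishes near $\{s_1=z\}$. Write $\partial_e=\partial/\partial\xi_e$. Below, constants may depend on $K$, $K_0$, $\phi$ and $\omega$, and $\sigma$ is assumed small enough.

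\subsection{Deterministic estimates}

Call a nonnegative vector $\alpha$ \emph{admissible} if $\|\alpha\|_2\le C\sigma^{-1/2}$ and $\|\alpha\|_3\le C\sigma^{1/2}$. Define
\[
\Lambda(u)=1+\|\sigma T_{u\,\cdot}\|_{L^4(\pi)},\qquad \gamma_i=G_{ii}^{1/2},\qquad \varepsilon_i=|G_{ii}-R_{ii}|,\qquad \alpha_i^0=\sigma^{1/2}\|G\mathbf e_i\|,
\]
\[
h_i=\gamma_i+\sigma^{1/2}\|g_i(\cdot)\|_{L^4(\pi)},\qquad h_e=h_ih_j\quad\text{for }e=(i,j).
\]
Put also $\nu_i=\mu_i^2+\int u_i^2\,\pi(\dd u)$. These numbers are deterministic, and $\sum_i\nu_i\le C$.

\begin{lemma}\label{lem norms}
On $\cG_K$ we have $\int\Lambda^4\dd\pi\le C$, and the following hold.
\begin{itemize}
\item[(i)] The vector with entries $\sigma^{1/2}|g_i(u)|/\Lambda(u)$ is admissible, and $\||B|^{1/2}\bg(u)\|\le C\Lambda(u)$.
\item[(ii)] The vector $\alpha^0$ is admissible, $\alpha^0_i\le Ch_i$, and $\tr G|B|G\le C$.
\item[(iii)] $\|\varepsilon\|_{3/2}\le C\sigma$, $\|\gamma\|_4\le C$ and $\|\gamma\|_6\le C\sigma^{1/2}$.
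\item[(iv)] $\sum_eh_e^4\le C$, $\sum_eh_e^5\le C\sigma^3$, and $h_e^4\le C\min\{\sigma^4,\sigma^{-4}\nu_i\nu_j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $\int\Lambda^4\dd\pi$ follows from $\cB\le K$. By the choice of $\pi$ and H\"older's inequality,
\[
\sum_i\mu_i^2T_{v_iu}^2\le\frac{C\Lambda(u)^2}{\sigma^2},\qquad \sum_i\mu_i^3|T_{v_iu}|^3\le C\Lambda(u)^3,\qquad \sum_kb_kT_{w_ku}^2\le C\Lambda(u)^2 .
\]
The last sum equals $\||B|^{1/2}RTu\|^2$, so (i) follows from \eqref{ids}.

By \eqref{ids} and (i), $\alpha_i^0\le C\sigma^{-1/2}\mu_i\Lambda(v_i)$ and $\tr G|B|G\le C\sum_i\mu_i^2\Lambda(v_i)^2$. Also $\|G\mathbf e_i\|^2=\sum_k\mu_k^2g_i(v_k)^2\le C\|g_i\|_{L^4(\pi)}^2$. This gives (ii).

Next, $\sum_i\varepsilon_i^{3/2}=\sum_i\mu_i^3|T_{v_iv_i}|^{3/2}\le C\sigma^{3/2}$. Since $\gamma_i^2\le\mu_i+\varepsilon_i$, we get (iii).

By (i), $\sum_i\int g_i^4\dd\pi\le\int\|\bg\|_3^4\,\dd\pi\le C$. With (iii), this gives $\|h\|_4\le C$ and $\|h\|_6\le C\sigma^{1/2}$. Hence $h_i\le C\sigma^{1/2}$ and $\|h\|_5^5\le\|h\|_4^2\|h\|_6^3\le C\sigma^{3/2}$. Finally, $\pi(\{v_i\})\ge\mu_i^2$ implies $\varepsilon_i^2\le K\sigma^{-2}\mu_i^2$ and $\mu_i^4\int T_{v_iu}^4\pi(\dd u)\le K\sigma^{-4}\mu_i^2$. So $h_i^4\le C\sigma^{-2}\nu_i$, and (iv) follows.
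\end{proof}

\begin{lemma}\label{lem pert}
For every $K$ there is $K'\ge K$ with the following property. Let $\Xi\in\cG_K$, and let $\Xi'$ be obtained by adding $x\in\R$ to the entry $e$, where $|x|h_e\le1/4$. Then $\Xi'\in\cG_{K'}$, $h_e(\Xi')\le Ch_e$, and $|\partial_e^kF(\Xi')|\le Ch_e^k$ for $k\le5$.
\end{lemma}

\begin{proof}
Let $U$ be the matrix with the two columns $\mathbf e_i/h_i$ and $\mathbf e_j/h_j$. Then $x\Delta_e=xh_eU\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)U^\top$ and $\|U^\top GU\|\le2$. For complex $x$ with $|x|h_e\le1/4$, the resolvent expansion converges, and
\[
G'=(G^{-1}-x\Delta_e)^{-1}=G+GUV_xU^\top G,\qquad \|V_x\|\le1/2 .
\]
For real $x$, the matrix $G'$ is positive definite.

The function $\psi(u)=\sigma^{1/2}\|U^\top\bg(u)\|$ satisfies $\|\psi\|_{L^4(\pi)}\le2$, and $\sigma|T'_{uv}-T_{uv}|\le\psi(u)\psi(v)$. So $|\cB'|\le C(1+K)$. Also $\sigma\|G'-G\|_F\le C$ by Lemma \ref{lem norms}(ii). The identity $U^\top G'=(1+U^\top GUV_x)U^\top G$ gives $h_i'\le Ch_i$ and $h_j'\le Ch_j$.

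Thus $\cB$ and the traces in \eqref{F} are bounded holomorphic functions of $x$ on the disc of radius $1/(4h_e)$. Cauchy's estimate and the chain rule give $|\partial_e^kF(\Xi)|\le Ch_e^k$. Applying this bound at $\Xi'\in\cG_{K'}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem sums}
On $\cG_K$ we have $\sum_e|\partial_e^4F|\le C\sigma^2$ and $\big|\sum_e\kappa_e\partial_e^3F\big|\le C\sigma$.
\end{lemma}

\begin{proof}
A \emph{monomial of order $k$} is a product of $k$ factors with index $i$ and $k$ factors with index $j$. Each factor is an entry of $\gamma$ or of an admissible vector, and the number of admissible factors is even and at least $2$. Recall that $\partial_e^kG=k!\,G(\Delta_eG)^k$ and $|G_{bc}|\le\gamma_b\gamma_c$.

By Lemma \ref{lem norms}(i), $|\partial_e^k\sigma T_{uv}|$ is at most $C\Lambda(u)\Lambda(v)$ times a sum of monomials of order $k$ with two admissible factors. When $l$ factors $\sigma T$ in $\cB$ are differentiated, the resulting weights are
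\[
|\sigma T_{uv}|^{4-l}\Lambda(u)^l\Lambda(v)^l\quad(l\le4),\qquad |\sigma T_{uu}|^{2-l}\Lambda(u)^{2l}\quad(l\le2).
\]
By H\"older's inequality their integrals, against $\pi\otimes\pi$ and $\pi$ respectively, are bounded.

Similarly, $\partial_e^k\tr(\sigma G)^r$ is a sum of products of $k$ factors $\sigma^{l-1}(G^l)_{bc}$ with $b,c\in\{i,j\}$. At least one factor has $l\ge2$, and each such factor is bounded by $C\alpha_b^0\alpha_c^0$. By the chain rule, every term of $\partial_e^kF$ is therefore bounded by an integral of monomials of order $k$, against a measure that has bounded mass and does not depend on $e$. It remains to sum the monomials over $e$.

\emph{Order four.} Consider the sum over one index of four factors, $l$ of which are admissible. For $l=0$ it is at most $C$. For $l\ge2$ it is at most $C\sigma^2$, by placing two admissible factors in $\ell^3$ and the other two factors in $\ell^6$. For $l=1$ it is at most $C\sigma$, by Cauchy--Schwarz between these cases. A monomial has at least two admissible factors, so its sum over $i$ and $j$ is at most $C\sigma^2$.

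\emph{Order three, at least four admissible factors.} The sum over one index of three factors, $l\ge1$ of which are admissible, is at most $C\sigma^{l-3/2}$. For $l=3$ use $\ell^3$, for $l=1$ use $\|\alpha\|_2\|\gamma\|_4^2$, and for $l=2$ use Cauchy--Schwarz between these cases. Here each index carries at least one admissible factor, so the sum over $i$ and $j$ is at most $C\sigma$.

\emph{Order three, two admissible factors.} Up to a weight independent of $e$, these terms have the form
\[
\tr(\mathsf N\Delta_eG\Delta_eG\Delta_e)=(\mathsf N_{ij}+\mathsf N_{ji})(G_{ii}G_{jj}+G_{ij}^2)+2G_{ij}(\mathsf N_{ii}G_{jj}+\mathsf N_{jj}G_{ii}),
\]
where $\mathsf N=\sigma\bg(v)\bg(u)^\top/(\Lambda(u)\Lambda(v))$ or $\mathsf N=\sigma^rG^{r+1}$. In both cases $|\mathsf N_{bc}|\le C\alpha_b\alpha_c$ for an admissible $\alpha$.

The terms containing $G_{ij}$ are bounded by $C|G_{ij}|(\alpha_i^2\gamma_j^2+\alpha_j^2\gamma_i^2)$. Their sum is at most
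\[
C\|\gamma\|_4^2\sum_i\alpha_i^2\|G\mathbf e_i\|\le C\sigma^{-1/2}\|\alpha\|_3^2\|\alpha^0\|_3\le C\sigma .
\]
In the remaining term, replacing $G_{ii}G_{jj}$ by $R_{ii}R_{jj}$ costs at most $C\|\alpha\|_3\|\varepsilon\|_{3/2}\|\alpha\|_2\le C\sigma$. After this replacement, the sum against $\kappa_e$ is exactly $\tr B\mathsf N$. For the first form of $\mathsf N$, this is $O(\sigma)$ by Lemma \ref{lem norms}(i). For the second form, $0\le\mathsf N\le C\sigma G^2$, so it is $O(\sigma)$ by Lemma \ref{lem norms}(ii).
\end{proof}

\subsection{The comparison}

\begin{proposition}\label{prop comp}
Under the assumptions of Theorem \ref{thm main}, $\E F\ge\E^GF-o(1)$.
\end{proposition}

\begin{proof}
We pass through two intermediate matrices. The first has Rademacher entries. The second has centered entries with the two values $(\kappa_e\pm\sqrt{\kappa_e^2+4})/2$. These are uniformly bounded and have variance $1$ and third moment $\kappa_e$.

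In each of the three steps, call the initial and final matrices $\Xi^0$ and $\Xi^1$. Let $\Xi^\theta$ be independent of both, with independent entries whose laws are the mixtures, with weights $1-\theta$ and $\theta$, of the laws of $\xi_e^0$ and $\xi_e^1$. Let $f_e(x)$ be the value of $F$ when the entry $e$ of $\Xi^\theta$ is set to $x$. Then
\begin{equation}\label{interp}
\frac{\dd}{\dd\theta}\E F(\Xi^\theta)=\sum_e\E\big[f_e(\xi_e^1)-f_e(\xi_e^0)\big].
\end{equation}
Put $K_1=(2K_0)'$ and $K_2=K_1'$, in the notation of Lemma \ref{lem pert}. Since $h_e\le C\sigma$, that lemma applies to every bounded change of one entry.

\emph{The middle step.} Here all entries are bounded. If $\Xi^\theta\notin\cG_{K_1}$, then $f_e$ vanishes at all possible values of the entry. Otherwise, expand $f_e$ around $\xi_e^\theta$ and average over $\xi_e^0$ and $\xi_e^1$. The terms of order at most two cancel, leaving
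\[
\tfrac16\kappa_e\partial_e^3F(\Xi^\theta)+O\big(|\partial_e^4F(\Xi^\theta)|+h_e^5\big).
\]
By Lemmas \ref{lem norms} and \ref{lem sums}, \eqref{interp} is $O(\sigma)$.

\emph{The first and last steps.} Here the first three moments match, and $\xi_e^0$ is Gaussian or bounded. Let $\Xi^{(e)}$ be $\Xi^\theta$ with the entry $e$ set to $0$.

Suppose first that $\Xi^{(e)}\notin\cG_{K_1}$. We have $f_e(\xi_e^1)\ge0$. If $f_e(\xi_e^0)\ne0$, then Lemma \ref{lem pert} forces $|\xi_e^0|h_e>1/4$, where $h_e$ is evaluated at the matrix with entry $\xi_e^0$, which lies in $\cG_{2K_0}$. By Lemma \ref{lem norms}(iv),
\[
f_e(\xi_e^0)\le(4|\xi_e^0|h_e)^{12}\le C|\xi_e^0|^{12}\sigma^4\nu_i\nu_j .
\]
So this case contributes at least $-C\sigma^4$ to \eqref{interp}.

Suppose now that $\Xi^{(e)}\in\cG_{K_1}$, and put $h=h_e(\Xi^{(e)})$. Use Taylor's formula for $|x|h\le1/4$, and $0\le f_e\le1$ otherwise. For all real $x$ this gives
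\[
\Big|f_e(x)-\sum_{k\le3}f_e^{(k)}(0)\frac{x^k}{k!}\Big|\le|f_e^{(4)}(0)|\,x^4\one(|x|\le\sqrt n)+C\one(|x|>\sqrt n)+C\min\{|xh|^3,|xh|^5\}.
\]
The polynomial has the same mean at $\xi_e^0$ and at $\xi_e^1$. For either of these variables, Assumption \ref{assm} (with a larger $\omega$ if needed) gives $\sum_e\PP(|\xi_e|>\sqrt n)=o(1)$. It also gives, uniformly for $h\le C\sigma$,
\[
\E\min\{|\xi_eh|^3,|\xi_eh|^5\}\le5h^5\int_0^{1/h}\omega(s)\,\dd s+3h^3\int_{1/h}^\infty\frac{\omega(s)}{s^2}\,\dd s=o(1)\,h^4 .
\]
So this case contributes, in absolute value, at most
\[
o(1)+\sum_e\E\,\one(\Xi^{(e)}\in\cG_{K_1})\big(Cm_4|f_e^{(4)}(0)|+o(1)\,h_e(\Xi^{(e)})^4\big).
\]

To sum over $e$, we return to the common matrix $\Xi^\theta$. The event $|\xi_e^\theta|\le2$ is independent of $\Xi^{(e)}$ and has probability at least $3/4$. On this event, Lemma \ref{lem pert}, applied in both directions, gives
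\[
\Xi^\theta\in\cG_{K_2},\qquad h_e(\Xi^{(e)})\le Ch_e(\Xi^\theta),\qquad |f_e^{(4)}(0)|\le|\partial_e^4F(\Xi^\theta)|+Ch_e(\Xi^\theta)^5 .
\]
By Lemmas \ref{lem norms} and \ref{lem sums}, the contribution is at most $Cm_4\sigma^2+o(1)=o(1)$.

In all three steps, \eqref{interp} is thus at least $-o(1)$, uniformly in $\theta$. Integrating in $\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $\epsilon>0$. By \eqref{good}, we can choose $L$ and then $K_0$ so that $\PP^G(\cG_{K_0}^c)\le\epsilon$. Note that $p\ge\sigma^{-2}\to\infty$, so $s_k$ is defined for large $n$.

On $\cG_{2K_0}$, the eigenvalues of $\sigma G$, padded with zeros, form a point of
\[
\mathcal X=\Big\{\ell_1\ge\ell_2\ge\dots\ge0:\ \sum_j\ell_j^2\le C\Big\},
\]
and $(s_j-E_+)/\sigma=2L^{C_0}-1/\ell_j$ for $j\le k$. The set $\mathcal X$ is compact in the product topology and does not depend on $n$. The power sums $\sum_j\ell_j^r$ with $r\ge3$ are continuous on $\mathcal X$ and separate its points.

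Assume without loss of generality that $0\le\varphi\le1$. By the Stone--Weierstrass theorem, there is a smooth $[0,1]$-valued function $\phi$ of finitely many of these power sums that is within $\epsilon$ of $\varphi$ on $\mathcal X$. With this $\phi$, Proposition \ref{prop comp} gives
\[
\E\varphi\ge\E F-\epsilon\ge\E^GF-\epsilon-o(1)\ge\E^G\varphi-3\epsilon-o(1).
\]
The same argument applies to $1-\varphi$, and \eqref{univ} follows. Tightness then follows from Theorem \ref{thm local}(1), and part (2) follows from Theorem \ref{thm tw}.

For part (3), take $u_0=Ru/\|Ru\|$, $v_0=Rv/\|Rv\|$ and $\phi=1$. Proposition \ref{prop comp} gives $\PP(\cG_{2K_0})\ge1-\epsilon-o(1)$. On this event $|T_{u_0v_0}|+\|\bg(u_0)\|+\|\bg(v_0)\|\le C/\sigma$. The local law now follows from \eqref{transfer} with $Z=z_L$. Finally,
\[
|\mathbf x_k^\top u|\le(z_L-s_k)\|Gu\|\le C\,\frac{z_L-s_k}{\sigma}\,\|Ru\|,
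\]
and the ratio is tight by part (1) for $k=1$, and by part (2) for general $k$.
\end{proof}

\section{Proof of Theorem \ref{thm sharp} and Corollary \ref{cor}}\label{sec sharp}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
The Gaussian model is rotation invariant, so we may assume in both parts that $A$ is diagonal. After permuting and changing signs, its first entry is $s=\|A\|$. Let $e=(1,p+1)$. The $2\times2$ block of $R$ on these two indices contains the largest eigenvalue of $R$, and
\[
\|R\|\le\frac{a+b}{ab-s^2},\qquad (R^2)_{1,p+1}=\frac{s(a+b)}{(ab-s^2)^2}\ge\frac{s\|R\|^2}{a+b}.
\]
We have $\|R\|\ge\sigma^3/2\ge c$ and $a\asymp b\to\infty$. The first inequality then gives $s\asymp a$, and the second gives $(R^2)_{1,p+1}\ge c_1>0$.

Let $A_x$ be $A$ with $x\ge0$ added to the entry $e$. The map $D\mapsto\tr D^{-1}$ is convex, so it lies above its tangent plane. By \eqref{edge} and \eqref{crit},
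\[
E_+(A_x)\ge E_++x\,(R^2)_{1,p+1}\ge E_++c_1x .
\]
Apply Theorem \ref{thm local}(1) to $A_x$, for which $\sigma\le\sqrt2$, and use that $s_1$ is $1$-Lipschitz in $\xi_e$. We obtain, with $C_2$ independent of $x$,
\begin{equation}\label{push}
\PP^G\big(s_1\ge E_++c_1x-C_2\ \big|\ \xi_e=x\big)\ge1/2\qquad(x\ge0).
\end{equation}
On the other hand, Gaussian concentration and Theorem \ref{thm local}(1) give
\begin{equation}\label{conc}
\PP^G(|s_1-E_+|>C_3+y)\le2e^{-y^2/2}\qquad(y\ge0).
\end{equation}

(1) By \eqref{push}, $\liminf\PP^G(s_1>E_++y)>0$ for every fixed $y$. Together with \eqref{conc}, this shows that $s_1$ does not concentrate on a scale $o(1)$ along any subsequence. So if $(s_1-a_n)/b_n$ converges in law, then $\liminf b_n>0$. By \eqref{conc} the limit has a sub-Gaussian tail. But the right tail of $\mathrm{TW}_1$ is $\exp(-(\frac23+o(1))y^{3/2})$ by \cite[Theorem 1.3]{RRV}.

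(2) Fix a large $x$. Let $\xi_e=\pm x$ with probability $1/(2x^2)$ each and $\xi_e=0$ otherwise, and let all other entries be Gaussian. By \eqref{push}, $\PP(s_1\ge E_++c_1x-C_2)\ge1/(4x^2)$. By \eqref{conc}, $\PP^G(s_1\ge E_++c_1x/2)\le e^{-cx^2}$. Along a subsequence on which $\sigma$ converges, these bounds contradict \eqref{univ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under the first set of hypotheses, Lemma \ref{lem reg} gives $\rho\to0$ and $m_4\sigma^2\to0$, so Theorem \ref{thm main}(2) applies.

Now let $\eta_*\asymp n^{-1/\gamma}$. If $N\to\infty$, then $t/\eta_*^{2-\gamma}\to\infty$, and the first part applies. If $N$ is bounded along a subsequence, then $t=O(\eta_*^{2-\gamma})$ there. Lemma \ref{lem reg} gives $\sigma\ge\|R\|\ge c$, and Theorem \ref{thm sharp}(1) excludes a Tracy--Widom limit.
\end{proof}

\end{document}
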